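\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem*{theorem*}{Main Theorem}
\begin{document}

\title{A Tur\'an Theorem for Flag Complexes in Spheres and Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an $n$-vertex flag complex which embeds in the $(2m-1)$-sphere, or lies in a homology $(2m-1)$-manifold, has at most $(1-\frac1m)\frac{n^2}{2}+\frac{13}{10}n$ edges. No relation between $n$ and $m$ is assumed. The join of $m$ cycles comes within $n/3$ of this bound, so the edge case of the flag upper bound conjecture holds up to that error in every odd dimension. When $m$ divides $n$ and $n\ge4m$, we determine the largest minimum degree of such a complex exactly. The proof combines a Borsuk--Ulam argument with a weighted inequality for triangle-free graphs.
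\end{abstract}

\maketitle

\section{Introduction}
Upper bound problems ask how many faces a triangulation of a given space can have on $n$ vertices. Stanley \cite{St} solved this problem for spheres and Novik \cite{No} for odd-dimensional manifolds. The answer is given by cyclic polytopes, whose graphs are complete from dimension four onwards.

Much less is known for \emph{flag} complexes, those whose faces are the cliques of their graph. See \cite{Zs} for a survey. Write $f_1(K)$ for the number of edges of $K$. If $K$ is flag of dimension $2m-1$, then Tur\'an's theorem gives
\[
f_1(K)\le\Big(1-\frac1{2m}\Big)\frac{n^2}2.
\]
A flag sphere is expected to miss about twice as many edges as this. For $n\ge4m$, let $J_m(n)$ be the join of $m$ cycles whose lengths add up to $n$ and differ by at most one. The flag upper bound conjecture, which comes from Nevo and Petersen \cite{NP} and Lutz and Nevo \cite[Conjecture 6.3]{LN}, says that $J_m(n)$ has the largest face numbers among flag homology $(2m-1)$-spheres. When $m$ divides $n$, its edge case reads
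\begin{equation}\label{conj}
f_1(K)\le\Big(1-\frac1m\Big)\frac{n^2}2+n.
\end{equation}

Gal \cite{Gal} proved the bound for $3$-spheres, and Zheng \cite{Z3,Z5} proved the conjecture for manifolds of dimensions $3$ and $5$. For each fixed $m$ and all sufficiently large $n$, Adamaszek \cite{Ad} proved the edge bound, and Adamaszek and Hladk\'y \cite{AH} treated all face numbers. These asymptotic arguments do not apply when $n$ is comparable with the dimension. See \cite{DL} for a recent account of the problem.

We give a bound that holds for all $m$ and $n$. It does not require $K$ itself to be a manifold, only to lie in one. Homology is taken over $\mathbb F_2$ throughout. A \emph{homology $(d-1)$-manifold} is a finite complex with the local homology of $\mathbb R^{d-1}$ at every point. It is a \emph{homology sphere} if it also has the homology of $S^{d-1}$. Triangulated closed manifolds and integral homology manifolds are included.

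\begin{theorem*}
Let $K$ be a flag complex on $n$ vertices which embeds topologically in a homology $(2m-1)$-sphere, or is a subcomplex of a homology $(2m-1)$-manifold. Then
\[
f_1(K)\le\Big(1-\frac1m\Big)\frac{n^2}2+\frac{13}{10}n.
\]
If $n\ge4m$, then $f_1(K)<f_1(J_m(n))+n/3$. If in addition $m$ divides $n$, then the largest possible minimum degree of the graph of $K$ is exactly $n-\frac nm+2$.
\end{theorem*}

We do not prove \eqref{conj} itself, since our linear coefficient is $\frac{13}{10}$ instead of $1$. The loss is small enough to disappear on rounding a degree, which is why the last statement is exact.

The proof starts from optimal weights in the sense of Motzkin and Straus \cite{MS} and a count due to Fajtlowicz \cite{Fa}. A Motzkin--Straus inequality of a related kind was used for independence numbers in \cite{AKP}. The count shows that a dense complex must branch heavily around each largest face. An obstruction of van Kampen--Flores type \cite{Ma} turns branching into dimension, provided that different branches rarely conflict. To control conflicts we choose a largest face at random, as in the proof of the fractional form of Reed's bound \cite[Chapter 21]{MR}. We give each face the product of its vertex weights and reduce by double counting to a weighted inequality for clique-free link graphs, a scheme used by Luo \cite{Luo} for positive codegree densities.

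Section 2 contains the counting and topological tools, together with a simple example. The upper bound is proved in Section 3.1 and compared with joins of cycles in Section 3.2. Section 4 lists some open problems.

\section{Basic Tools and a First Example}
Let $d\ge2$. Call a flag complex $K$ \emph{$d$-admissible} if one of the following holds:
\begin{enumerate}
\item[(i)] $K$ embeds topologically in a homology $(d-1)$-sphere;
\item[(ii)] $d$ is even and $K$ is a subcomplex of a homology $(d-1)$-manifold.
\end{enumerate}
This property passes to induced subcomplexes.

Let $G$ be the graph of non-edges of $K$, with vertex set $V$ and adjacency matrix $A$. Thus $K$ is the complex $I(G)$ of independent sets of $G$. Fix $\kappa\ge0$ and put
\[
M=A+(\kappa+1)I.
\]
Each vertex has a weight $x_v>0$, and $x(U)=\sum_{v\in U}x_v$.

Let $S$ be a maximum independent set of $G$ and let $k=|S|$. For $u\in S$, let $P_u$ be the set of vertices whose only neighbor in $S$ is $u$. We call $u$ the \emph{owner} of these vertices, and we put
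\[
Q_u=P_u\cup\{u\},\qquad q_u=x(Q_u).
\]
Each $Q_u$ is a clique of $G$, since otherwise we could enlarge $S$. The first lemma is Fajtlowicz's count with weights.

\begin{lemma}\label{count}
If $Mx=\mathbf 1$, then $2x(V)\le k+\sum_{u\in S}(q_u-\kappa x_u)$.
\end{lemma}
\begin{proof}
A vertex outside all the $Q_u$ has at least two neighbors in $S$. Hence
\[
k=\sum_{u\in S}(Mx)_u\ge\kappa x(S)+\sum_{u\in S}q_u+2\Big(x(V)-\sum_{u\in S}q_u\Big).\qedhere
\]
\end{proof}

Our aim is to bound the sum in Lemma \ref{count} by $d-k$. For a complex $X$, define
\[
\eta(X)=\min\{i+1:\widetilde H_i(X)\ne0\}.
\]
Thus $\eta(\{\emptyset\})=0$, and $\eta(X)=\infty$ if $X$ is acyclic. With real coefficients, the next lemma is a theorem of Aharoni, Berger and Meshulam \cite{ABM}. We need it over $\mathbb F_2$, so we include a proof.

\begin{lemma}\label{conn}
Let $H$ be a graph with adjacency matrix $A_H$. Let $B$ be a symmetric positive semidefinite matrix with $B\ge I+A_H$ entrywise. If $t\ge0$ and $Bt\le\mathbf 1$, then $\eta(I(H))\ge\sum_vt_v$.
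\end{lemma}
\begin{proof}
We use induction on the number of vertices. The claim is clear if there are none. If there are vertices but no edges, then $I(H)$ is a simplex and is acyclic.

Suppose that $H$ has an edge, and lower the diagonal entries of $B$ continuously to $1$. The final matrix has an off-diagonal entry at least $1$, so it is not positive definite. We may therefore stop at a matrix that is positive semidefinite and singular. It still satisfies the hypotheses, and we rename it $B$.

Choose $f\ne0$ with $Bf=0$ and $\sum_vf_v\ge0$. Since $B\ge I$ entrywise, $f$ has a negative entry. By adding a nonnegative multiple of $f$ to $t$, we may assume that $t\ge0$ and $t_v=0$ for some vertex $v$. This preserves $Bt$ and does not decrease $\sum_wt_w$.

The closed neighborhood $N[v]$ has $t$-weight at most $(Bt)_v\le1$. By induction,
\[
\eta(I(H-v))\ge\sum_wt_w,\qquad \eta(I(H-N[v]))\ge\sum_wt_w-1.
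\]
These two complexes are the deletion and the link of $v$. The exact sequence
\[
\widetilde H_i(I(H-v))\to\widetilde H_i(I(H))\to\widetilde H_{i-1}(I(H-N[v]))
\]
completes the induction.
\end{proof}

The \emph{deleted join} $K^*$ of a complex $K$ is the set of real vectors $y$ on its vertices such that $\sum_v|y_v|=1$ and both $\{v:y_v>0\}$ and $\{v:y_v<0\}$ are faces. It carries the free involution $y\mapsto-y$. We use the following standard form of the Borsuk--Ulam obstruction. For duality in homology manifolds, see \cite[Chapter V]{Br}.

\begin{lemma}\label{bu}
Suppose that a complex $K$ embeds in a homology $(d-1)$-sphere, or is an acyclic subcomplex of a homology $(d-1)$-manifold. If a finite complex $X$ with a free simplicial involution maps equivariantly to $K^*$, then $\eta(X)\le d$.
\end{lemma}
\begin{proof}
First let $K$ embed in a homology sphere $\Sigma$. Subdivide $\Sigma$ so finely that points from disjoint faces of $K$ are carried by disjoint faces of $\Sigma$. The embedding then induces an equivariant map $K^*\to\Sigma^*$.

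Filter the augmented chain complex of $\Sigma^*$ by the number of positive coordinates. The graded pieces are sums of shifted augmented chain complexes of the complexes $\Sigma-\sigma$, obtained by deleting the vertices of a face $\sigma$. By Alexander duality, $\Sigma-\sigma$ is acyclic when $\sigma\ne\emptyset$. Hence $\Sigma^*$ has the homology of $\Sigma$.

For a double cover $Z\to\overline Z$ with characteristic class $w$, the Gysin sequence shows that multiplication by $w$ is injective on $H^i(\overline Z)$ whenever $H^i(Z)=0$. For $Z=\Sigma^*$ this holds for all $i\ge d$, and finite dimensionality forces $w^d=0$. If $\eta(X)>d$, then $X$ is connected and its class $w$ is nonzero. Injectivity for $1\le i\le d-1$ then gives $w^d\ne0$ on $\overline X$. This contradicts the naturality of $w$.

Now let $K$ be an acyclic subcomplex of a homology manifold $W$. After a barycentric subdivision, $K$ is an induced subcomplex. Let $h:W\to[0,1]$ be linear on simplices, equal to $0$ at the vertices of $K$ and to $1$ at the others. Then $U=h^{-1}[0,\frac12]$ deformation retracts onto $K$, and $h^{-1}(0,1)\cong h^{-1}(\frac12)\times(0,1)$.

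Glue two copies of $U$ along $h^{-1}(\frac12)$. The resulting polyhedron $\Sigma$ is locally homeomorphic to $W$, so it is a homology manifold. The complement of the first copy of $K$ deformation retracts onto the second copy of $U$ and is acyclic. By duality,
\[
\widetilde H_i(\Sigma)\cong H_i(\Sigma,\Sigma\setminus K)\cong H^{d-1-i}(K).
\]
Thus $\Sigma$ is a homology sphere containing $K$, and the first case applies.
\end{proof}

We return to $K=I(G)$ and $S$. Let $\Omega$ be the set of ordered pairs $(v,w)$ of distinct vertices with the same owner. Define a graph $H$ on $\Omega$ by joining distinct pairs $(v,w)$ and $(v',w')$ if they have the same owner, or $vv'\in E(G)$, or $ww'\in E(G)$. Reversing the pairs is a free involution of $I(H)$.

\begin{lemma}\label{pairs}
If $K$ is $d$-admissible and $Y$ is a subcomplex of $I(H)$ invariant under reversal, then $k+\min\{\eta(Y),k\}\le d$.
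\end{lemma}
\begin{proof}
We construct an equivariant map $S^{k-1}*Y\to K^*$. Up to positive scaling, a point of the join consists of numbers $a_u\in\mathbb R$ and $b_u\ge0$ for $u\in S$, not all zero. Each $u$ with $b_u>0$ comes with a pair $(v,w)$ that it owns, and these pairs form a face of $Y$.

Map $(a_u,b_u)$ to $\mathbb R^{Q_u}$ by
\[
(1,0)\mapsto e_u,\quad(1,1)\mapsto-e_w,\quad(-1,1)\mapsto e_v,\quad(-1,0)\mapsto-e_u,
\]
extended linearly over the three sectors between consecutive rays. Add these vectors over $u\in S$ and normalize. The sum is nonzero. It is continuous because the formula does not involve $(v,w)$ when $b_u=0$. It changes sign when we negate all $a_u$ and reverse all pairs.

The positive support contains at most one vertex of each $Q_u$, either $u$ or the first member of its pair. It is therefore independent in $G$. The same argument with second members applies to the negative support. So the image lies in $K^*$. In case (i), Lemma \ref{bu} gives $k+\eta(Y)=\eta(S^{k-1}*Y)\le d$.

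In case (ii), keep only the faces of $Y$ with at most $k-1$ vertices. The resulting skeleton has $\eta\ge\min\{\eta(Y),k-1\}$. The map now lands in $K_0^*$, where $K_0$ consists of the independent subsets of $\bigcup_uQ_u$ with at most $k-1$ vertices outside $S$.

The closed star of $u\in S$ in $K_0$ consists of the faces that miss $P_u$. These stars cover $K_0$, and every intersection of them is a cone. Hence $K_0$ is acyclic, and Lemma \ref{bu} gives $k+\min\{\eta(Y),k-1\}\le d$. This is the claim unless $\eta(Y)\ge k$. In that case it says $2k-1\le d$, and $2k\le d$ follows because $d$ is even.
\end{proof}

We now combine the last three lemmas into a numerical statement. For $u\in S$ and $v\in P_u$, put
\[
z_v=x_v\Big(1-\frac{x_u+x_v}{q_u}\Big),\qquad L_u=\sum_{v\in P_u}z_v.
\]
A \emph{conflict} is an ordered pair $(v,v')$ of vertices of $\bigcup_uP_u$ that are adjacent in $G$ and have different owners. Define
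\[
\Psi(S)=\sum_{u\in S}\Big(2L_u-L_u^2-2\kappa\sum_{v\in P_u}z_v^2\Big)-2\sum_{(v,v')\text{ conflict}}z_vz_{v'}.
\]

\begin{corollary}\label{cor}
If $K$ is $d$-admissible and $M$ is positive semidefinite, then $k+\Psi(S)\le d$.
\end{corollary}
\begin{proof}
Define a matrix on $\Omega$ by
\[
B_{(v,w),(v',w')}=M_{vv'}+M_{ww'}-\mathbf 1_{\text{same owner}}.
\]
Since each $P_u$ is a clique, $B\ge I+A_H$ entrywise. Also, $B$ commutes with reversal. Call a vector on $\Omega$ even or odd according as reversal fixes or negates it.

An odd vector $f$ has sum zero over the pairs of each owner. Hence $f^TBf=2g^TMg\ge0$, where $g_v=\sum_wf_{(v,w)}$.

Let $t$ maximize $2\sum t-t^TBt$ over nonnegative even vectors, and let $\Omega'$ be its support. The maximum exists because $B\ge I$ entrywise. The first-order conditions give $Bt=\mathbf 1$ on $\Omega'$, so the maximum equals $\sum t$. The second-order conditions show that $B$ is positive semidefinite on even vectors supported in $\Omega'$. Even and odd vectors are orthogonal with respect to $B$, so the restriction of $B$ to $\Omega'$ is positive semidefinite. By Lemma \ref{conn}, the complex $Y=I(H[\Omega'])$ has $\eta(Y)\ge\sum t$.

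Compare $t$ with the even vector $t'_{(v,w)}=x_vx_w/q_u$, where $u$ is the owner. We have $\sum_wt'_{(v,w)}=z_v$, and therefore
\[
\sum t\ge2\sum t'-t'^TBt'=2\sum_uL_u-2z^TMz+\sum_uL_u^2=\Psi(S).
\]
Finally, $\Psi(S)\le k$ because $2L_u-L_u^2\le1$. Lemma \ref{pairs} now gives the result.
\end{proof}

The following elementary example shows where the conjectured value comes from. It needs only Lemma \ref{count}.

\begin{theorem}
If $K$ is a flag homology $(d-1)$-manifold on $n$ vertices whose graph is regular, then $f_1(K)\le(1-\frac2d)\frac{n^2}2+n$.
\end{theorem}
\begin{proof}
Let $r$ be the degree of $G$. Take $\kappa=2$ and $x_v=1/(r+3)$, so that $Mx=\mathbf 1$. Here $k=d$. Each $Q_u$ has two vertices, because a ridge lies in two facets. Lemma \ref{count} gives $2n/(r+3)\le d$, and $f_1(K)=n(n-1-r)/2$.
\end{proof}

Without regularity, the optimal weights may be supported on a proper induced subcomplex. The sets $Q_u$ can then be large, and Corollary \ref{cor} is needed.

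\section{The Number of Edges}
\subsection{The Upper Bound}
We prove the following weighted statement.

\begin{theorem}\label{ms}
Let $K$ be a $d$-admissible flag complex, and let $A$ be the adjacency matrix of its graph of non-edges. Then every vector $y\ge0$ satisfies
\[
y^T\Big(A+\frac{18}5I\Big)y\ge\frac2d\Big(\sum_vy_v\Big)^2.
\]
\end{theorem}

The main step is an inequality for triangle-free graphs. In a graph $\Gamma$ with positive vertex weights $x_v$, write $D(v)=x(N_\Gamma(v))$. For an edge $uv$, let $\rho(u,v)$ be the total weight of the vertices adjacent to neither $u$ nor $v$. Let $\mathcal P$ be the set of ordered induced paths $\pi=(v_1,v_2,v_3,v_4)$, and put $x^\pi=x_{v_1}x_{v_2}x_{v_3}x_{v_4}$.

\begin{theorem}\label{link}
Let $\Gamma$ be triangle-free, and let $\psi:[0,1]\to[0,1]$ be convex with $\psi(0)=1$. For an edge $uv$, write $\psi_{uv}=\psi(x_u/D(v))$. Then
\[
\sum_{\pi\in\mathcal P}x^\pi(\psi_{v_1v_2}+\psi_{v_3v_2})\le\sum_{(u,v):\,uv\in E(\Gamma)}x_ux_v\,\rho(u,v)\,D(v)\,\frac{(1+\psi_{uv})^2}4.
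\]
\end{theorem}

We also need a computation within a single clique. From now on,
\[
\kappa=\frac{13}5,\qquad\gamma(s)=(1-2s)^2+\frac35s.
\]

\begin{lemma}\label{clique}
Let $s_1,\dots,s_p$ be positive numbers with sum $1$. For $j\ne i$ put $z_{ij}=s_j(1-s_i-s_j)$, and put $L_i=\sum_{j\ne i}z_{ij}$. Then
\begin{align}
\sum_is_i\big(2L_i-\gamma(s_i)\big)&=\sum_is_i(1-\kappa s_i),\label{first}\\
\sum_is_i\Big(L_i^2+2\kappa\sum_{j\ne i}z_{ij}^2\Big)&\le\sum_is_i\gamma(s_i)(1+\kappa s_i).\label{second}
\end{align}
\end{lemma}

We first deduce Theorem \ref{ms} from these two statements.

\begin{proof}[Proof of Theorem \ref{ms}]
Here $M=A+\frac{18}5I$. Let $x$ maximize $2\sum_vx_v-x^TMx$ over $x\ge0$. On the support of $x$ we have $Mx=\mathbf 1$, and the restriction of $M$ is positive semidefinite. The maximum equals $x(V)$. Testing multiples of a nonzero $y\ge0$ shows that it is at least $(\sum_vy_v)^2/y^TMy$. So it suffices to prove $2x(V)\le d$. We pass to the subcomplex induced on the support of $x$.

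Choose a maximum independent set $S$ with probability proportional to $\prod_{u\in S}x_u$. For $u\in S$, put $g_u=q_u\gamma(x_u/q_u)\ge0$. We claim that
\begin{equation}\label{conflicts}
2\,\mathbb E\sum_{(v,v')\text{ conflict}}z_vz_{v'}\le\mathbb E\sum_{u\in S}g_u(1-q_u-\kappa x_u).
\end{equation}
For distinct $u,u'\in S$, let $R_{uu'}$ be the set of vertices whose neighbors in $S$ are exactly $u$ and $u'$. For fixed $u$, these sets are disjoint subsets of $N_G(u)\setminus P_u$, which has weight $1-q_u-\kappa x_u$. It is therefore enough to bound the left side of \eqref{conflicts} by
\begin{equation}\label{budget}
\mathbb E\sum_{u\ne u'}g_u\,x(R_{uu'}).
\end{equation}

Both quantities are sums over $S$ and an ordered pair $(u,u')$ in $S$. Group the terms by $F=S\setminus\{u,u'\}$. Let $\Gamma$ be the graph of the link of $F$ in $K$, that is, the complement of $G-N_G[F]$. It is triangle-free because $S$ is maximum. Its edges $uu'$ correspond to the maximum independent sets containing $F$, with probabilities proportional to $x_ux_{u'}$. Moreover,
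\[
Q_u=N_\Gamma(u'),\qquad q_u=D(u'),\qquad x(R_{uu'})=\rho(u,u').
\]
The conflicts $(v,v')$ with owners $(u,u')$ correspond to the induced paths $(v,u',u,v')$ of $\Gamma$.

Take $\psi(s)=\max\{1-2s,0\}^2$. For such a path, write $\mu=z_v/x_v$ and $\mu'=z_{v'}/x_{v'}$. The nonnegative number $\mu$ is the mean of $1-2x_v/D(u')$ and $1-2x_u/D(u')$. Hence $2\mu^2\le\psi_{vu'}+\psi_{uu'}$. Reversing the path exchanges $\mu$ and $\mu'$, so
\[
2\sum_{\pi}x^\pi\mu\mu'\le2\sum_\pi x^\pi\mu^2\le\sum_\pi x^\pi(\psi_{v_1v_2}+\psi_{v_3v_2}).
\]
Next, $(1+\psi(s))^2/4\le\gamma(s)$ on $[0,1]$. For $s\le\frac12$, the left side is $(1-2s)^2+4s^2(1-s)^2$, and $4s(1-s)^2\le\frac{16}{27}<\frac35$. For $s\ge\frac12$, it is $\frac14\le\frac35s$. Thus Theorem \ref{link} bounds the contribution of $F$ to the left side of \eqref{conflicts} by its contribution to \eqref{budget}. This proves the claim.

By \eqref{conflicts},
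\[
\mathbb E\,\Psi(S)\ge\mathbb E\sum_{u\in S}(2L_u-g_u)+\mathbb E\sum_{u\in S}\Big(g_u(q_u+\kappa x_u)-L_u^2-2\kappa\sum_{v\in P_u}z_v^2\Big).
\]
This time group the terms by $F=S\setminus\{u\}$. The clique $Q_u=V\setminus N_G[F]$ and its weight $q$ depend only on $F$. The vertex $u$ runs over this clique with probability proportional to $x_u$. Apply Lemma \ref{clique} to the numbers $x_u/q$. By \eqref{first}, multiplied by $q$, the first expectation equals $\mathbb E\sum_u(q_u-\kappa x_u)$. By \eqref{second}, multiplied by $q^2$, the second is nonnegative. Lemma \ref{count} and Corollary \ref{cor} now give
\[
2x(V)\le k+\mathbb E\sum_{u\in S}(q_u-\kappa x_u)\le k+\mathbb E\,\Psi(S)\le d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{clique}]
By symmetry in $i$ and $j$,
\[
\sum_is_iL_i=\sum_{i\ne j}s_is_j(1-s_i-s_j)=\sum_is_i(1-s_i)(1-2s_i).
\]
Since $2(1-s)(1-2s)-\gamma(s)=1-\kappa s$, this gives \eqref{first}.

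For \eqref{second}, write $\sigma=s_i+s_j$. By Cauchy--Schwarz,
\[
L_i^2\le(1-s_i)\sum_{j\ne i}s_j(1-\sigma)^2.
\]
So the left side of \eqref{second} is at most
\begin{equation}\label{sym}
\sum_{i\ne j}s_is_j(1-\sigma)^2(1-s_i+2\kappa s_j)=\sum_{i\ne j}s_is_j(1-\sigma)^2\Big(1+\frac{21}{10}\sigma\Big).
\end{equation}
For $0\le s\le\sigma\le1$ we have $\sigma(3-2\sigma)\ge3s(1-s)$. Indeed, the left side is concave in $\sigma$, and the inequality holds at $\sigma=s$ and at $\sigma=1$. Therefore
\[
\begin{aligned}
(1-\sigma)^2\Big(1+\frac{21}{10}\sigma\Big)&\le1+\frac\sigma{10}-(s_i+s_j)\,\sigma(3-2\sigma)\\
&\le1+\frac\sigma{10}-3s_i^2(1-s_i)-3s_j^2(1-s_j).
\end{aligned}
\]
It follows that \eqref{sym} is at most $\sum_is_i(1-s_i)\big(1+\frac{s_i}5-6s_i^2(1-s_i)\big)$. Finally,
\[
\gamma(s)(1+\kappa s)-(1-s)\Big(1+\frac s5-6s^2(1-s)\Big)=s^2\Big(6s^2-\frac85s+\frac{34}{25}\Big)\ge0,
\]
as the quadratic factor has negative discriminant.
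\end{proof}

It remains to prove the inequality for triangle-free graphs.

\begin{proof}[Proof of Theorem \ref{link}]
Below, $(v,w)$ runs over ordered pairs of distinct nonadjacent vertices. For such a pair, put
\[
X=N(v)\setminus N(w),\qquad Y=N(w)\setminus N(v),\qquad Z=N(v)\cap N(w),
\]
and let $a,b,c$ be the weights of these sets. For $U\subseteq N(v)$, write $\psi_v(U)=\sum_{u\in U}x_u\psi_{uv}$. The right side of the theorem equals
\begin{equation}\label{rhs}
\sum_{(v,w)}x_vx_w\sum_{u\in X}x_uD(v)\frac{(1+\psi_{uv})^2}4.
\end{equation}

Since $\Gamma$ is triangle-free, the induced paths with $(v_2,v_4)=(v,w)$ are given by arbitrary choices of $v_1\in X$ and $v_3\in Z$. Hence the left side of the theorem equals
\[
\sum_{(v,w)}x_vx_w\big(c\,\psi_v(X)+a\,\psi_v(Z)\big).
\]
In the same way, and then reversing the paths,
\[
\sum_{(v,w)}x_vx_w\,a\,\psi_w(Z)=\sum_\pi x^\pi\psi_{v_3v_4}=\sum_\pi x^\pi\psi_{v_2v_1}\le\sum_{(v,w)}x_vx_w\,b\,\psi_v(X).
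\]
The last step holds because a path with ends $(v_1,v_4)=(v,w)$ has $v_2\in X$ and $v_3\in Y$. As $b+c=D(w)$, the left side of the theorem is at most
\begin{equation}\label{lhs}
\sum_{(v,w)}x_vx_w\Big(D(w)\psi_v(X)+a\big(\psi_v(Z)-\psi_w(Z)\big)\Big).
\end{equation}

We compare \eqref{rhs} and \eqref{lhs} on each unordered pair $\{v,w\}$. Put $D=D(v)$ and $D'=D(w)$. We may assume that $D\ge D'$ and $D>0$. Since $a-b=D-D'$, we must show that
\begin{multline}\label{pair}
\sum_{u\in X}x_u\Big(\frac D4(1+\psi_{uv})^2-D'\psi_{uv}\Big)+\sum_{u\in Y}x_u\Big(\frac{D'}4(1+\psi_{uw})^2-D\psi_{uw}\Big)\\
\ge(D-D')\big(\psi_v(Z)-\psi_w(Z)\big).
\end{multline}
For every $t\in[0,1]$,
\[
\frac D4(1+t)^2-D't\ge D'-\frac{D'^2}D,\qquad\frac{D'}4(1+t)^2-Dt\ge(D'-D)t\ge D'-D,
\]
where the first inequality follows by completing the square. So the left side of \eqref{pair} is at least
\[
\frac{D-D'}D\,(aD'-bD)=\frac{c\,(D-D')^2}D.
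\]
For $u\in Z$, convexity and $\psi(0)=1$ give
\[
\psi_{uv}\le\frac{D'}D\psi_{uw}+1-\frac{D'}D\le\psi_{uw}+\frac{D-D'}D.
\]
Thus the right side of \eqref{pair} is at most $c(D-D')^2/D$, which completes the proof.
\end{proof}

Theorem \ref{link} is sharp: for $\psi\equiv1$, equality holds for the pentagon with equal weights.

\subsection{Joins of Cycles}
A cycle of length at least four is a flag $1$-sphere, so $J_m(n)$ is a flag $(2m-1)$-sphere for $n\ge4m$. Its graph is the $m$-partite Tur\'an graph with a spanning cycle added in each part. If $r$ is the remainder of $n$ modulo $m$, then
\begin{equation}\label{join}
f_1(J_m(n))=\Big(1-\frac1m\Big)\frac{n^2}2-\frac{r(m-r)}{2m}+n\ge\Big(1-\frac1m\Big)\frac{n^2}2+\frac{31}{32}n,
\end{equation}
since $r(m-r)/(2m)\le m/8\le n/32$. When $r=0$, the graph is regular of degree $n-\frac nm+2$. We restate the main result and finish its proof.

\begin{theorem*}
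Let $K$ be a $2m$-admissible flag complex on $n$ vertices. Then
\[
f_1(K)\le\Big(1-\frac1m\Big)\frac{n^2}2+\frac{13}{10}n.
\]
If $n\ge4m$, then $f_1(K)<f_1(J_m(n))+n/3$. If in addition $m$ divides $n$, then the largest possible minimum degree of the graph of $K$ is exactly $n-\frac nm+2$.
\end{theorem*}
\begin{proof}
Let $A_K$ be the adjacency matrix of the graph of $K$. Then $A_K+A+I$ is the all-ones matrix. Theorem \ref{ms} with $d=2m$ gives
\begin{equation}\label{final}
y^TA_Ky\le\Big(1-\frac1m\Big)\Big(\sum_vy_v\Big)^2+\frac{13}5\sum_vy_v^2\qquad\text{for all }y\ge0.
\end{equation}
Taking $y=\mathbf 1$ proves the edge bound. The second statement follows from \eqref{join}, because $\frac{13}{10}-\frac{31}{32}<\frac13$.

The minimum degree is at most the average degree, which is at most $n-\frac nm+\frac{13}5$. If $m$ divides $n$, the minimum degree is therefore at most $n-\frac nm+2$, and $J_m(n)$ attains this value.
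\end{proof}

Applying \eqref{final} to a nonnegative top eigenvector also bounds the spectral radius of the graph of $K$ by $(1-\frac1m)n+\frac{13}5$.

\section{Concluding Remarks and Open Problems}
Even cross-polytopes show that the constant $\frac{18}5$ in Theorem \ref{ms} cannot be lowered below $3$.

\begin{question}
Does Theorem \ref{ms} hold with $3$ in place of $\frac{18}5$?
\end{question}

A positive answer would give \eqref{conj}. The tools of Section 2 apply for every $\kappa\ge0$. The extra $\frac35$ enters only through $\gamma$, when we estimate conflicts in links of codimension two.

For odd $d$, the conjectured extremal spheres have about $(1-\frac2{d-1})\frac{n^2}2$ edges when $n$ is large, which is less than our bound.

\begin{question}
For odd $d$, can $\frac2d$ in Theorem \ref{ms} be replaced by $\frac2{d-1}$ if $\frac{18}5$ is replaced by a larger absolute constant?
\end{question}

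Finally, the flag upper bound conjecture also concerns faces of higher dimension.

\begin{question}
Does $J_m(n)$ have the most faces of every dimension among all $2m$-admissible flag complexes on $n\ge4m$ vertices?
\end{question}

\section*{AI disclosure}
This article was written by an AI system. None of its proofs uses computer calculation.

\begin{thebibliography}{99}
\bibitem{AKP} A.~Abiad, H.~Kumar and S.~Pragada, preprint on a localized Caro--Wei bound, 2026.
\bibitem{Ad} M.~Adamaszek, An upper bound theorem for a class of flag weak pseudomanifolds, arXiv:1303.5603.
\bibitem{AH} M.~Adamaszek and J.~Hladk\'y, Upper bound theorem for odd-dimensional flag triangulations of manifolds, \emph{Mathematika} 62 (2016).
\bibitem{ABM} R.~Aharoni, E.~Berger and R.~Meshulam, Eigenvalues and homology of flag complexes and vector representations of graphs, \emph{Geom. Funct. Anal.} 15 (2005).
\bibitem{Br} G.~E.~Bredon, \emph{Sheaf Theory}, second edition, Springer, 1997.
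\bibitem{DL} J.~A.~De Loera, E.~X.~Fang, J.~Lu, T.~Wei and H.~Zheng, Sharp bounds on the independence number of simplicial spheres, arXiv:2608.05568.
\bibitem{Fa} S.~Fajtlowicz, On the size of independent sets in graphs, \emph{Congr. Numer.} 21 (1978).
\bibitem{Gal} \'S.~R.~Gal, Real root conjecture fails for five- and higher-dimensional spheres, \emph{Discrete Comput. Geom.} 34 (2005).
\bibitem{Luo} H.~Luo, Positive codegree density of suspensions of graphs, arXiv preprint, 2026.
\bibitem{LN} F.~H.~Lutz and E.~Nevo, Stellar theory for flag complexes, \emph{Math. Scand.} 118 (2016).
\bibitem{Ma} J.~Matou\v sek, \emph{Using the Borsuk--Ulam Theorem}, Springer, 2003.
\bibitem{MR} M.~Molloy and B.~Reed, \emph{Graph Colouring and the Probabilistic Method}, Springer, 2002.
\bibitem{MS} T.~S.~Motzkin and E.~G.~Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965).
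\bibitem{NP} E.~Nevo and T.~K.~Petersen, On $\gamma$-vectors satisfying the Kruskal--Katona inequalities, \emph{Discrete Comput. Geom.} 45 (2011).
\bibitem{No} I.~Novik, Upper bound theorems for homology manifolds, \emph{Israel J. Math.} 108 (1998).
\bibitem{St} R.~P.~Stanley, The upper bound conjecture and Cohen--Macaulay rings, \emph{Studies in Appl. Math.} 54 (1975).
\bibitem{Z3} H.~Zheng, The flag upper bound theorem for 3- and 5-manifolds, arXiv:1512.06958.
\bibitem{Z5} H.~Zheng, The upper bound theorem for flag homology 5-manifolds, arXiv:1805.09179.
\bibitem{Zs} H.~Zheng, Face enumeration on flag complexes and flag spheres, arXiv:1809.06835.
\end{thebibliography}

\end{document}
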